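\documentclass[prd,floatfix,nofootinbib]{revtex4}
\usepackage[a4paper,margin=20mm]{geometry}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks

\def\hC{\hat C}
\def\sw{s_W}
\def\cw{c_W}
\def\jb{{\bar\jmath}}
\def\eop{\hfill$\square$}

\begin{document}

\title{SMEFT analysis of LHeC, FCC-eh, and EIC DIS with unknown parton distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine analytically which of the 17 Wilson coefficients of the Standard Model Effective Field Theory (SMEFT) that enter deep-inelastic scattering (DIS) can be measured, without taking the parton distribution functions (PDFs) as known. We work at tree level in the electroweak theory and through next-to-leading order in QCD. Neutral-current data can resolve at most 12 combinations of coefficients, and charged-current data raise this limit to 14. We prove that all 14 are resolved by a single electron-proton run, with one energy and one generic polarization, even when the input PDFs are free functions fitted to the same data. We also construct a combination of electron and positron cross sections from which the PDFs cancel. It resolves all seven semi-leptonic four-fermion coefficients. Together with $Z$-pole data it resolves 15 of the 17 directions, the most that four-fermion processes allow.
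\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

The Standard Model (SM) describes collider data very well, but it leaves basic questions open, and no new particle has appeared to answer them. The Standard Model Effective Field Theory (SMEFT) is designed for this situation. It represents heavy new physics by higher-dimensional operators made of SM fields; see Ref.~\cite{Brivio:2017vri} for a review. Its many Wilson coefficients give rise to flat directions, along which a given set of measurements has no sensitivity.

Bissolotti, Boughezal, and Simsek~\cite{source,Bissolotti:2023vdw} studied how far these degeneracies can be removed by neutral-current (NC) deep-inelastic scattering (DIS) at the Large Hadron-electron Collider (LHeC), the Future Circular lepton-hadron Collider (FCC-eh), and the Electron-Ion Collider (EIC). Extending Refs.~\cite{Boughezal:2020uwq,Boughezal:2022pmb}, they fitted pseudodata with seven four-fermion coefficients ($7d$) and then with ten additional vertex coefficients ($17d$). They found that degeneracies of individual runs are lifted when beam charges and polarizations are combined. Their parton distribution functions (PDFs) and PDF errors come from an external fit that assumes the SM.

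Other studies have relaxed this assumption numerically. Carrazza et al.~\cite{Carrazza:2019sec} fitted PDFs and four contact operators to DIS data, and observed that power growth in the momentum transfer distinguishes these operators from logarithmic QCD evolution. PDFs have also been fitted together with single contact interactions at HERA~\cite{ZEUS:2019cou} and with electroweak couplings at the LHeC~\cite{Britzger:2020kgg}. In Drell-Yan production, PDFs can absorb SMEFT effects~\cite{Hammou:2023heg,Marzocca:2026}. A recent simultaneous global fit has 15 coefficients, but treats collider DIS as independent of them~\cite{Cole:2026}, and a recent study of nuclear DIS considers benchmark contact operators~\cite{DasBakshi:2026}. To our knowledge, it has not been established which directions of the full $17d$ space DIS can resolve, with or without known PDFs.

In this study, we answer this question. We first list the exact flat directions, which limit NC DIS to 12 combinations of coefficients, and NC plus charged-current (CC) DIS to 14. This calls for a revision of the marginalized $17d$ bounds of Refs.~\cite{source,Bissolotti:2023vdw}. Our main result is that the limit of 14 is reached with one electron run and no prior on the PDFs. Finally, we give an observable that requires neither PDFs nor their evolution. These are statements about which bounds exist. We do not compute numerical confidence intervals.

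\section{Formalism}
\label{s:form}

\subsection{SMEFT formalism}

We use the flavor-universal Warsaw-basis operators~\cite{Grzadkowski:2010es} of Ref.~\cite{source}, shown in Table~\ref{tab:ops}. Each enters the Lagrangian with a coefficient $C/\Lambda^2$. We define $\hC=v^2C/\Lambda^2$, with $v^{-2}=\sqrt2G_F$, and linearize in $\hC$. A prefix $\delta$ denotes a first-order shift, and unshifted quantities take their SM values.

\begin{table}[htbp]
\centering
\begin{tabular}{|c|l|c|l|}
\hline
\multicolumn{2}{|c|}{$ffV$} & \multicolumn{2}{c|}{semi-leptonic four-fermion}\\
\hline
$C_{\varphi WB}$ & $(\varphi^\dagger\tau^I\varphi)W^I_{\mu\nu}B^{\mu\nu}$ &
$C_{\ell q}^{(1)}$ & $(\bar\ell\gamma_\mu\ell)(\bar q\gamma^\mu q)$\\
$C_{\varphi D}$ & $|\varphi^\dagger D_\mu\varphi|^2$ &
$C_{\ell q}^{(3)}$ & $(\bar\ell\gamma_\mu\tau^I\ell)(\bar q\gamma^\mu\tau^Iq)$\\
$C_{\varphi f}^{(1)}$, $f=\ell,e,q,u,d$ & $(\varphi^\dagger i\overleftrightarrow D_\mu\varphi)(\bar f\gamma^\mu f)$ &
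$C_{ef}$, $f=u,d$ & $(\bar e\gamma_\mu e)(\bar f\gamma^\mu f)$\\
$C_{\varphi f}^{(3)}$, $f=\ell,q$ & $(\varphi^\dagger i\overleftrightarrow D^I_\mu\varphi)(\bar f\gamma^\mu\tau^If)$ &
$C_{\ell f}$, $f=u,d$ & $(\bar\ell\gamma_\mu\ell)(\bar f\gamma^\mu f)$\\
$C_{\ell\ell}$ & $(\bar\ell\gamma_\mu\ell)(\bar\ell\gamma^\mu\ell)$ &
$C_{qe}$ & $(\bar q\gamma_\mu q)(\bar e\gamma^\mu e)$\\
\hline
\end{tabular}
\caption{The ten vertex ($ffV$) and seven four-fermion operators. Here $\varphi$ is the Higgs doublet, $\ell$ and $q$ are left-handed doublets, and $e$, $u$, and $d$ are right-handed singlets.}
\label{tab:ops}
\end{table}

The inputs are $\alpha$, $G_F$, and $M_Z$, as in Ref.~\cite{Bissolotti:2023vdw}. We write $\sw$ and $\cw$ for the sine and cosine of the weak angle, and use only that $0<\sw^2<1/4$. A chiral fermion with charge $e_f$, isospin $I_f$, and hypercharge $Y_f=e_f-I_f$ has the $Z$ coupling $g_f=I_f-e_f\sw^2$. The standard tree-level shifts are~\cite{Brivio:2017vri}
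\begin{equation}
\begin{aligned}
\delta_G&=2\hC^{(3)}_{\varphi\ell}-\hC_{\ell\ell},\qquad
\delta_Z=\delta_G+\tfrac12\hC_{\varphi D},\qquad
\delta\sw^2=\frac{\sw^2\cw^2\delta_Z+\sw\cw\hC_{\varphi WB}}{\cw^2-\sw^2},\\
\delta g_f&=-\tfrac12\delta_Zg_f-e_f\,\delta\sw^2-\tfrac12\hC^{(1)}_{\varphi f}+I_f\hC^{(3)}_{\varphi f},\\
\mu&\equiv\frac{\delta M_W^2}{M_W^2}=-\frac{\tfrac12\cw^2\hC_{\varphi D}+\sw^2\delta_G+2\sw\cw\hC_{\varphi WB}}{\cw^2-\sw^2},\qquad
\omega=\hC^{(3)}_{\varphi\ell}+\hC^{(3)}_{\varphi q}-\delta_G .
\end{aligned}
\label{e:shifts}
\end{equation}
Here $\omega$ is the relative shift of lepton-quark $W$ exchange at zero momentum transfer. The expression for $\delta_G$ fixes our normalization of $C_{\ell\ell}$.

\subsection{DIS formalism}

Let $x$, $Q^2$, and $y=Q^2/(xs)$ be the usual DIS variables, and set $Y_\pm=1\pm(1-y)^2$, $t=Q^2/M_Z^2$, and $\eta=t/(1+t)$. We label the electron field by $h=L,R$, with couplings $g_L$ and $g_R$. We label the quark field by $j=u_L,u_R,d_L,d_R$. From now on $q=u,d$ is the type of $j$, and $\jb$ is the same quark with the opposite chirality. In units of $4\pi\alpha/(\sw^2\cw^2Q^2)$, the NC and CC amplitudes are
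\begin{align}
A_{hj}&=p_q+g_hg_j\eta, & \delta A_{hj}&=\delta r_{hj}\,\eta+k_{hj}\,t,\label{e:ANC}\\
A_W&=\frac{\cw^2t}{2(t+\cw^2)}, & \frac{\delta A_W}{A_W}&=\omega+\mu\frac{t}{t+\cw^2}-\hC^{(3)}_{\ell q}\frac{t+\cw^2}{\cw^2}.\label{e:ACC}
\end{align}
The photon term is $p_q=-\sw^2\cw^2e_q$, and $\delta r_{hj}=\delta(g_hg_j)$. The contact terms are given by
\begin{equation}
-4k_{Lq_L}=\hC^{(1)}_{\ell q}-2I_q\hC^{(3)}_{\ell q},\qquad
-4k_{Lq_R}=\hC_{\ell u},\hC_{\ell d},\qquad
-4k_{Rq_L}=\hC_{qe},\qquad
-4k_{Rq_R}=\hC_{eu},\hC_{ed},
\end{equation}
with $I_u=-I_d=1/2$. The six couplings $g_h$, $g_j$ can be shifted independently. Hence a set of numbers $\delta r_{hj}$, $k_{hj}$ occurs in the SMEFT if and only if
\begin{equation}
\frac{\delta r_{Rj}}{g_Rg_j}-\frac{\delta r_{Lj}}{g_Lg_j}\ \text{ is independent of }j,
\qquad\text{and}\qquad k_{Ru_L}=k_{Rd_L}.
\label{e:constraints}
\end{equation}
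We will often use the identity
\begin{equation}
tA_{hj}=-g_hg_j\,\eta+A^\infty_{hj}\,t,\qquad
A^\infty_{hj}=p_q+g_hg_j=\frac1{12}
\begin{pmatrix}2\sw^2-3&-4\sw^2&3-4\sw^2&2\sw^2\\-2\sw^2&-8\sw^2&-2\sw^2&4\sw^2\end{pmatrix},
\label{e:tA}
\end{equation}
where the rows are $L,R$ and the columns are $u_L,u_R,d_L,d_R$.

For an unpolarized proton, we write ${\rm d}^2\sigma/{\rm d}x\,{\rm d}Q^2$ as $\pi\alpha^2/(\sw^4\cw^4Q^4)$ times a reduced cross section. For $e^\mp$ beams the reduced cross sections are
\begin{align}
\sigma^\mp_h&=\sum_q\Big\{G^+_{hq}\big[Y_+F_2^q-y^2F_L^q\big]\pm G^-_{hq}Y_-F_3^q\Big\},\label{e:sNC}\\
\sigma^\mp_W&=A_W^2\big[Y_+W_2^\mp-y^2W_L^\mp\pm Y_-W_3^\mp\big],\label{e:sCC}
\end{align}
where $G^\pm_{Lq}=A_{Lq_L}^2\pm A_{Lq_R}^2$ and $G^\pm_{Rq}=A_{Rq_R}^2\pm A_{Rq_L}^2$. A positron with label $h$ has helicity opposite to $h$. An electron beam of polarization $P$ measures $w_L\sigma_L^-+w_R\sigma_R^-$ and $w_L\sigma_W^-$, with $w_{L,R}=(1\mp P)/2$.

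Let $S_q$ and $V_q$ be the sum and the difference of the quark and antiquark densities, added over the flavors of type $q$. We define $\Sigma=S_u+S_d$, $T=3S_u-2S_d$, and $b^+=b+\bar b$. At leading order (LO) in QCD, $F_L^q=W_L^\mp=0$ and
\begin{equation}
F_2^q=S_q,\quad F_3^q=V_q,\quad
2W_2^\mp=\Sigma-b^+\pm(V_u-V_d),\quad
2W_3^\mp=V_u+V_d\pm(S_u-S_d+b^+).
\label{e:LO}
\end{equation}
At next-to-leading order (NLO) these densities are convolved with coefficient functions ${\cal C}_i$, which are the same for NC and CC. A gluon term, equal for both beam charges, is added for $i=2,L$. We need only the combinations~\cite{Furmanski:1981cw}
\begin{equation}
{\cal C}_2(z)-{\cal C}_3(z)=\frac{2\alpha_s}{3\pi}(1+z),\qquad
{\cal C}_L(z)=\frac{4\alpha_s}{3\pi}z .
\label{e:coeff}
\end{equation}

\section{Data sets}
\label{s:data}

By a \emph{run} we mean measurements at fixed $s$, beam charge, and polarization, on an open region of the $(x,Q^2)$ plane. An example is the interior of the cuts $x\le0.5$, $Q\ge10$~GeV, and $0.1\le y\le0.9$ of Ref.~\cite{source}. As in Ref.~\cite{Bissolotti:2023vdw}, we work at electroweak tree level and at leading twist, with five massless flavors and the QCD scales set to $Q$. Our results hold at LO and at NLO. The density $b=\bar b$ is generated by evolution from zero at $Q=m_b$. We exclude top production from the CC sample and neglect mixing with the third generation.

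We say that the PDFs are \emph{free} if their input functions can be varied arbitrarily and are then evolved with the DGLAP equations. No prior or sum rule is imposed. We require only that the structure functions and their variations be real analytic for $0<x<1$ and $Q>m_b$, and that the Mellin moments $\int_0^1{\rm d}x\,x^{N-1}f$ of the densities and their variations exist for large $N$.\footnote{This holds for any finite sum of inputs $x^\beta(1-x)^{\beta'}$ with $\beta'>0$, and for their parameter derivatives. The evolved moments are polynomially bounded on a Mellin contour tilted to the left~\cite{Vogt:2004ns}, along which $x^{-N}$ decays exponentially.} We assume of the true PDFs that $\Sigma$ and $T$ do not vanish identically and that $V_u$ and $V_d$ are linearly independent, as is the case for the proton.

A direction in coefficient space is \emph{flat} if its effect on the data vanishes, possibly after an allowed variation of the PDFs. The number of \emph{resolved} directions is 17 minus the dimension of the space of flat directions. This is directly related to a $\chi^2$ fit with finitely many PDF parameters. Its Hessian is proportional to $J^T{\cal E}^{-1}J$, where $J$ is the Jacobian of the predictions and ${\cal E}$ is a positive-definite error matrix. The kernel of the Hessian is that of $J$, whatever the errors and their correlations. Finitely many well-chosen points $(x,Q^2)$ give the same kernel as the whole region, since the parameter space has finite dimension.

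\section{Results}
\label{s:results}

\subsection{Flat directions of the $17d$ fit}
\label{ss:flat}

We begin with the directions that no choice of runs can resolve. They are listed in Table~\ref{tab:null}.

\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|cccccccccc|c|}
\hline
& $\hC_{\varphi WB}$ & $\hC_{\varphi D}$ & $\hC_{\ell\ell}$ & $\hC^{(1)}_{\varphi\ell}$ & $\hC^{(3)}_{\varphi\ell}$ & $\hC^{(1)}_{\varphi e}$ & $\hC^{(1)}_{\varphi q}$ & $\hC^{(3)}_{\varphi q}$ & $\hC^{(1)}_{\varphi u}$ & $\hC^{(1)}_{\varphi d}$ & $(\delta g_h/g_h,\ \delta g_j/g_j,\ \omega,\ \mu)$\\
\hline
$n_1$ & $-\cw/\sw$ & 4 & 0 & $-1$ & 0 & $-2$ & $\frac13$ & 0 & $\frac43$ & $-\frac23$ & $(0,0,0,0)$\\
$n_2$ & $-\sw/\cw$ & 0 & 0 & 0 & 1 & 0 & 0 & 1 & 0 & 0 & $(0,0,0,0)$\\
$n_3$ & 0 & 0 & $2\cw^2$ & $-\sw^2$ & $\cw^2$ & $-2\sw^2$ & $-\frac13\sw^2$ & $-\cw^2$ & $-\frac43\sw^2$ & $\frac23\sw^2$ & $(1,-1,0,0)$\\
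$n_4$ & 0 & 0 & 2 & $-1$ & 1 & 0 & 0 & 0 & 0 & 0 & $(0,0,1,0)$\\
$n_5$ & 0 & 2 & 1 & 0 & 0 & 0 & 0 & 0 & 0 & 0 & $(0,0,1,-1)$\\
$n_6$ & 0 & 0 & 0 & 0 & 0 & 0 & $-\frac13\sw^2$ & $-\cw^2$ & $-\frac43\sw^2$ & $\frac23\sw^2$ & $(0,-1,-\cw^2,0)$\\
\hline
\end{tabular}
\caption{Six directions and the shifts they induce according to Eq.~(\ref{e:shifts}). Only $n_6$ has four-fermion components. They are $\hC^{(3)}_{\ell q}=-\cw^2$ and $\hC_{ff'}=-4\sw^2Y_fY_{f'}$ for the other six operators.}
\label{tab:null}
\end{table}

\medskip\noindent\textbf{Result 1.}
\emph{For any beams and targets, and to all orders in QCD, $n_1,\dots,n_5$ are flat in NC DIS, and $n_1,n_2,n_3$ are also flat in CC DIS. The direction $n_6$ is flat in all ratios of cross sections at equal $Q^2$. Thus NC asymmetries resolve at most 11 directions, NC cross sections at most 12, and NC and CC cross sections together at most 14.}

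\medskip\noindent\emph{Proof.}
The last column of Table~\ref{tab:null} gives $\delta r_{hj}=0$ for $n_1,\dots,n_5$, and $\omega=\mu=0$ for $n_1,n_2,n_3$. The corresponding lepton-quark couplings in Eqs.~(\ref{e:ANC}) and (\ref{e:ACC}) are therefore unchanged, and QCD acts only on the quark currents. For $n_6$ we have $\delta r_{hj}=-g_hg_j$ and $k_{hj}=A^\infty_{hj}$. Equations~(\ref{e:tA}) and (\ref{e:ACC}) then give $\delta A=tA$ for every amplitude, which cancels in ratios. The six vectors are independent: the last column separates $n_3,\dots,n_6$, and $n_1$ and $n_2$ are not parallel.\eop

\medskip
The amplitudes depend on exactly 14 parameters: the five $\delta r$ and seven $k$ allowed by Eq.~(\ref{e:constraints}), together with $\omega$ and $\mu$, which $n_4$ and $n_5$ vary freely. It follows that $\delta A_{hj}=0$ precisely on the span of $n_1,\dots,n_5$, and $\delta A_{hj}=\delta A_W=0$ precisely on the span of $n_1,n_2,n_3$.

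The directions $n_1$ and $n_2$ are the known blind directions of all tree-level four-fermion processes~\cite{Han:2004az,Grojean:2006nn,Brivio:2017bnu}. They are probed by diboson and Higgs data. The direction $n_6$ is the SMEFT form of the quark-radius factor used at HERA~\cite{ZEUS:2016mxn}.

Every $ffV$ coefficient appears in one of $n_1,n_2,n_3$, so none of them has a finite marginalized bound from DIS alone. For the EIC asymmetries, $n_6$ extends this conclusion to all 17 coefficients. Finite marginalized $ffV$ intervals, as described in Refs.~\cite{source,Bissolotti:2023vdw}, therefore cannot follow from the setup stated there. We have not identified their origin. The $7d$ fits of those works are unaffected, and DIS can still reduce approximate degeneracies when it is combined with other data.

\subsection{Simultaneous determination of Wilson coefficients and PDFs}
\label{ss:joint}

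We now show that the limits of 12 and 14 are attained, and that freeing the PDFs does not lower them. Let $A_e=(g_L^2-g_R^2)/(g_L^2+g_R^2)$, which is about 0.16 for $\sw^2=0.23$.

\medskip\noindent\textbf{Result 2.}
\emph{Let the PDFs be free.}
\begin{enumerate}
\item[(a)] \emph{The NC cross sections of two $e^-p$ runs with different polarizations resolve exactly 12 directions.}
\item[(b)] \emph{The NC and CC cross sections of one $e^-p$ run with $|P|<1$ resolve exactly 14 directions if $P\ne A_e$, and exactly 13 if $P=A_e$.}
\end{enumerate}
\emph{In each case, no nonzero variation of $S_u$, $S_d$, $V_u$, $V_d$, or the gluon can be compensated by the Wilson coefficients.}

\medskip
The proof makes precise the contrast between powers and logarithms noted in Ref.~\cite{Carrazza:2019sec}. Two further problems must be dealt with. Vertex corrections do not grow with $Q^2$, and at a single energy $y$ is not an independent variable.

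Set $a=\alpha_s(Q^2)/4\pi$. In moment space the DGLAP equations have a regular singular point at $a=0$. Their solution~\cite{Furmanski:1981cw,Vogt:2004ns} decomposes each structure function, or its variation, into three modes,
\begin{equation}
F(N,a)=\sum_{i={\rm ns},+,-}F^{(i)}(N,a),\qquad
F^{(i)}(N,a)=a^{\lambda_i(N)}\sum_{n\ge0}F^{(i)}_n(N)\,a^n,\qquad
\lambda_i=-\gamma_i/\beta_0 .
\label{e:modes}
\end{equation}
The series converge for small $a$, provided that $\lambda_+-\lambda_-$ is not an integer. Here $\beta_0=23/3$, $\gamma_{\rm ns}=\gamma_{qq}$ is the one-loop non-singlet anomalous dimension, and $\gamma_\pm$ are the eigenvalues of the one-loop singlet matrix. The densities $T$, $V_q$, and $b^+-\Sigma/5$ belong to the mode ns, while $\Sigma$ and the gluon belong to the modes $\pm$. We call $N$ \emph{generic} if it is real, large, and outside a countable set.

\medskip\noindent\textbf{Lemma.}
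\emph{Suppose that a finite sum $\sum_{m=0}^2y^m\sum_\alpha R_{m\alpha}(t)F_{m\alpha}(x,Q^2)$ vanishes on the region of a run. Here the $R_{m\alpha}$ are rational, and the $F_{m\alpha}$ are structure functions or their variations. Then, for generic $N$ and for each $m$ and $i$,}
\begin{equation}
\sum_\alpha R_{m\alpha}(t)\,F^{(i)}_{m\alpha}(N,a)=0,
\end{equation}
\emph{with $t$ and $a$ regarded as independent variables.}

\medskip\noindent\emph{Proof.}
We first show that no two of the nine exponents $\lambda_i(N-m)$ differ by an integer for generic $N$. For $N>1$, $\gamma_{qg}$ and $\gamma_{gq}$ are positive, so the $\gamma_\pm$ are real, distinct, and analytic. At large $N$ these off-diagonal entries are $O(1/N)$. The diagonal entries $\gamma_{qq}$ and $\gamma_{gg}$ are $-\frac{16}{3}\ln N$ and $-12\ln N$, respectively, plus asymptotic series in $1/N$. Hence $\gamma_+=\gamma_{qq}+O(N^{-2})$ and $\gamma_-=\gamma_{gg}+O(N^{-2})$. There are three kinds of differences.
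\begin{itemize}
\item A difference between the mode $-$ and another mode diverges as $N\to\infty$.
\item Any other difference with $m\ne m'$ behaves as a nonzero constant times $1/N$.
\item The difference $\gamma_+-\gamma_{\rm ns}$ at equal argument tends to zero. It is nonzero, because $(\gamma_+-\gamma_{qq})(\gamma_+-\gamma_{gg})=\gamma_{qg}\gamma_{gq}$.
\end{itemize}
Each difference is thus analytic and not constant, and it takes integer values only on a countable set.

By analyticity, the assumed identity extends to all $0<x<1$ and $Q>m_b$, with $y=M_Z^2t/(sx)$. This is a continuation of a formula, and it does not require the SMEFT to be valid at large $Q$. We clear the denominators of the $R_{m\alpha}$ and take the $N$th moment. The factor $y^m$ becomes $(M_Z^2t/s)^m$ and shifts $N$ to $N-m$. The result has the form $\sum_lt^lH_l(a)=0$, with finitely many $l$. Each $H_l$ is a sum over $i$ and $m$ of $a^{\lambda_i(N-m)}$ times a power series.

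Since the exponents differ modulo integers, these nine parts cannot cancel one another. Unless they all vanish, $H_l$ is asymptotic to a nonzero multiple of a power of $a$ as $a\to0$. But $1/t$ tends to zero faster than any power of $a$. The highest $l$ with a nonvanishing part would therefore dominate the sum, which is impossible. So every part of every $H_l$ vanishes, and the claim follows after relabeling $N$.\eop

\medskip
We also need an algebraic fact. Let $A$ and $A'$ be NC amplitudes for the same quark type, with $A^\infty\ne A'^\infty$, and let $w,w'>0$. Then
\begin{equation}
wA\,\delta A+w'A'\,\delta A'=0\ \text{ for all }t
\quad\Longleftrightarrow\quad
\delta A=\kappa w'tA',\quad\delta A'=-\kappa wtA
\label{e:pair}
\end{equation}
for some constant $\kappa$. Indeed, $(1+t)A=p_q+A^\infty t$ and $(1+t)A'$ are coprime polynomials of degree one, while $(1+t)\delta A/t$ and $(1+t)\delta A'/t$ have degree at most one. By Eq.~(\ref{e:tA}), this applies to the pairs $(A_{hq_L},A_{hq_R})$ and $(A_{Lj},A_{R\jb})$.

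\medskip\noindent\emph{Proof of Result 2.}
Suppose that a shift of the Wilson coefficients and of the PDFs leaves the data unchanged.

\emph{Step 1: the NC cross section of one run.} Define $R_q^\pm=\sum_hw_hG^\pm_{hq}$. Since $Y_+=2-2y+y^2$ and $Y_-=2y-y^2$, the cases $m=0$ and $m=1$ of the Lemma give
\begin{align}
\sum_q\big(\delta R_q^+\,F_2^q+R_q^+\,\delta F_2^q\big)&=0,\label{e:F2}\\
\sum_q\big(\delta R_q^-\,V_q+R_q^-\,\delta V_q\big)&=0.\label{e:F3}
\end{align}
These hold for the moments, mode by mode, with $t$ independent of $a$. In the second equation we have divided by ${\cal C}_3(N,a)$.

Write $F_2^u=2F^{\rm S}+F^{\rm NS}$ and $F_2^d=3F^{\rm S}-F^{\rm NS}$, where $F^{\rm NS}={\cal C}_2T/5$ and $F^{\rm S}$ is the singlet contribution of one flavor. Equation~(\ref{e:F2}) splits into
\begin{equation}
\delta\big[(R_u^+-R_d^+)F^{\rm NS}\big]=0,\qquad
\delta\big[(2R_u^++3R_d^+)F^{{\rm S}(\pm)}\big]=0 .
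\label{e:split}
\end{equation}
Now set $t=0$ at fixed $a$. Only photon exchange survives, so $\delta R_q^+=0$ and $R_q^+=2p_q^2$. As $p_u^2\ne p_d^2$, we obtain $\delta F^{\rm NS}=\delta F^{{\rm S}(\pm)}=0$, and hence $\delta T=0$. Each singlet eigenvector has a nonzero quark component, because $\gamma_{qg}\ne0$. The leading term of $\delta F^{{\rm S}(\pm)}$ thus vanishes only if that mode is absent. The variations of $\Sigma$ and of the gluon therefore vanish for generic $N$, and so identically. The same follows for $b^+$, which they generate. Returning to Eq.~(\ref{e:split}) at general $t$, and using $T\ne0$ and $\Sigma\ne0$, we find
\begin{equation}
\delta R_u^+=\delta R_d^+=0 .
\label{e:Rplus}
\end{equation}

\emph{Step 2: part (a).} With two polarizations, Eqs.~(\ref{e:F3}) and (\ref{e:Rplus}) hold with $G^\pm_{hq}$ in place of $R_q^\pm$, for each $h$. From $\delta G^+_{hq}=0$ and Eq.~(\ref{e:pair}), we get $\delta A_{hq_L}=\kappa_{hq}tA_{hq_R}$ and $\delta A_{hq_R}=-\kappa_{hq}tA_{hq_L}$. Thus $\delta G^-_{hq}=\pm4\kappa_{hq}tA_{hq_L}A_{hq_R}$ for $h=L,R$. Since $G^-_{hq}$ is bounded, the limit $t\to\infty$ of Eq.~(\ref{e:F3}) requires $\sum_q\kappa_{hq}A^\infty_{hq_L}A^\infty_{hq_R}V_q=0$. The independence of $V_u$ and $V_d$ gives $\kappa_{hq}=0$, so all $\delta A_{hj}$ vanish. Then $\delta V_q=0$, because the matrix $G^-$ is invertible by Eq.~(\ref{e:det}) below. This proves (a).

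\emph{Step 3: the CC cross section.} For part (b), the Lemma gives $\delta(A_W^2W_2^-)=\delta(A_W^2W_3^-)=0$, mode by mode. The singlet part of $W_2^-$ is $2F^{\rm S}$. It is nonzero, and its variation vanishes by Step 1. Hence $\delta A_W=0$, which by Eq.~(\ref{e:ACC}) means
\begin{equation}
\omega=\mu=\hC^{(3)}_{\ell q}=0 .
\end{equation}
It follows that $\delta W_2^-=\delta W_3^-=0$. By Eq.~(\ref{e:LO}) and Step 1, $\delta V_u-\delta V_d$ and $\delta V_u+\delta V_d$ both vanish. Equation~(\ref{e:F3}) then gives $\delta R_u^-=\delta R_d^-=0$.

\emph{Step 4: separation of the helicities.} Adding and subtracting $\delta R_q^\pm=0$, we find $w_LA_{Lj}\delta A_{Lj}+w_RA_{R\jb}\,\delta A_{R\jb}=0$ for each $j$. By Eq.~(\ref{e:pair}), there are four constants $\kappa_j$ such that
\begin{equation}
\delta A_{Lj}=\kappa_jw_R\,tA_{R\jb},\qquad
\delta A_{Rj}=-\kappa_\jb\,w_L\,tA_{L\jb}.
\end{equation}
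We read off $\delta r_{hj}$ and $k_{hj}$ from Eq.~(\ref{e:tA}). With $b_h=w_hg_h^2$, the first condition in Eq.~(\ref{e:constraints}) becomes
\begin{equation}
b_R\kappa_j+b_L\kappa_\jb=\nu\,g_j/g_\jb
\label{e:kappa}
\end{equation}
for some constant $\nu$. The second condition in Eq.~(\ref{e:constraints}) and $\hC^{(3)}_{\ell q}=0$ become, respectively,
\begin{equation}
2\kappa_{u_R}+\kappa_{d_R}=0,\qquad 2\kappa_{u_L}+\kappa_{d_L}=0 .
\label{e:su2}
\end{equation}
Let $\rho_q=g_{q_L}/g_{q_R}$, so that $\rho_u=1-3/(4\sw^2)$ and $\rho_d=1-3/(2\sw^2)$. Adding twice Eq.~(\ref{e:kappa}) for $u_L$ to the same equation for $d_L$ gives $0=\nu(2\rho_u+\rho_d)=-3\nu\cw^2/\sw^2$. Thus $\nu=0$. For each quark type, Eq.~(\ref{e:kappa}) is now a homogeneous system with determinant $b_R^2-b_L^2$, which vanishes only at $P=A_e$.

For $P\ne A_e$, all $\kappa_j$ vanish, and only $n_1,n_2,n_3$ are flat. For $P=A_e$, the solutions are $\kappa_{q_L}=-\kappa_{q_R}$ with $\kappa_{d_R}=-2\kappa_{u_R}$. This one-parameter family satisfies Eq.~(\ref{e:constraints}) and leaves $R_q^\pm$ and $A_W$ unchanged, so there is exactly one further flat direction.\eop

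\medskip
Part (b) applies to each of the planned LHeC and FCC-eh electron runs with $P=\pm0.8$. Positrons, deuterons, and a second beam energy are not needed to remove any exact degeneracy. The direction $n_3$ changes the width of $Z\to e^+e^-$, so this one additional number raises the count to 15.

The same equations describe a single NC run with fixed PDFs and $|P|<1$. The Lemma again gives $\delta R_q^\pm=0$, but the second relation in Eq.~(\ref{e:su2}) is absent. For $P\ne A_e$, Eq.~(\ref{e:kappa}) yields $(b_L^2-b_R^2)\kappa_{q_R}=\nu(b_L\rho_q-b_R/\rho_q)$. The first relation in Eq.~(\ref{e:su2}) then forces $\nu=0$, unless
\begin{equation}
\frac{b_R}{b_L}=\frac{\cw^2(3-4\sw^2)(3-2\sw^2)}{2\sw^4(5-4\sw^2)} .
\end{equation}
For $\sw^2=0.23$ this occurs at $P\simeq0.86$, close to the design value $+0.8$. The CC data remove this second exceptional polarization.

\subsection{A PDF-independent observable}
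\label{ss:free}

Result 2 relies on DGLAP evolution. With polarized positrons, we can do without it. Suppose that each beam charge is run with two polarizations at the same $s$, as in the LHeC sets of Ref.~\cite{Bissolotti:2023vdw}, and that CC events are recorded. One can then form the three differences $D_h=\sigma_h^--\sigma_h^+$ and $D_W=\sigma_W^--\sigma_W^+$. The gluon and the sea cancel in them, as in the Paschos-Wolfenstein relation~\cite{Paschos:1972kj}. Ingelman and R\"uckl~\cite{Ingelman:1987} used combinations of NC and CC cross sections to extract quark densities in the SM. Here we eliminate the densities instead.

Define $\phi_q=F_3^q={\cal C}_3\otimes V_q$. Equations~(\ref{e:sNC})--(\ref{e:coeff}) give, up to $O(\alpha_s^2)$,
\begin{gather}
D_h=2Y_-\sum_qG^-_{hq}\phi_q,\qquad
D_W=A_W^2\big[(Y_+{\cal C}_2-y^2{\cal C}_L)\otimes(V_u-V_d)+Y_-(\phi_u+\phi_d)\big]=2A_W^2K[\phi],\\
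K[\phi]\equiv K[\phi_u,\phi_d]=\phi_u-(1-y)^2\phi_d+\frac{\alpha_s}{3\pi}\int_x^1\frac{{\rm d}z}{z}\big[Y_+(1+z)-2y^2z\big](\phi_u-\phi_d)(x/z).
\end{gather}
The matrix $G^-$ has entries $G^-_{Lq}=B^+_{Lq}B^-_{Lq}$ and $G^-_{Rq}=-B^+_{Rq}B^-_{Rq}$, where $B^\pm_{hq}=A_{hq_L}\pm A_{hq_R}$. With $g_V^q=g_{q_L}+g_{q_R}$, we have
\begin{equation}
B^+_{hq}=2p_q+g_hg_V^q\eta,\qquad B^-_{hq}=g_hI_q\eta,\qquad
\det G^-=\tfrac1{24}\sw^2\cw^2g_Lg_R\,\eta^3\ne0 .
\label{e:det}
\end{equation}
The determinant follows from $g_R-g_L=1/2$ and $p_ug_V^d-p_dg_V^u=\sw^2\cw^2/6$. We can therefore define
\begin{equation}
\Omega(x,Q^2)=\frac{D_W}{2A_W^2}-K\left[\frac{1}{2Y_-}(G^-)^{-1}\begin{pmatrix}D_L\\D_R\end{pmatrix}\right],
\end{equation}
which contains only measured cross sections at one $Q^2$ and SM couplings. It vanishes in the SM for any PDFs. In the SMEFT,
\begin{equation}
\Omega=K[X\phi],\qquad X(t)=2\frac{\delta A_W}{A_W}\,\mathbf 1-(G^-)^{-1}\delta G^- .
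\end{equation}
At linear order, $\phi$ on the right can itself be taken from $D_L$ and $D_R$.

If the data stop at $x_{\max}$, the missing part of the integral in $K$ has the exact form $m_0Y_++m_1x(Y_+-2y^2)$. We leave $m_0$ and $m_1$ free at each $Q^2$. The four entries of $X$ are then measurable if the six functions
\begin{equation}
K[\phi_u,0],\quad K[\phi_d,0],\quad K[0,\phi_u],\quad K[0,\phi_d],\quad Y_+,\quad x(Y_+-2y^2)
\label{e:six}
\end{equation}
are linearly independent on the measured range of $x$.

This condition can be checked on the data, and it holds generically. To see this, let the true $\phi_q$ be analytic and vanish faster than $1-x$ at $x=1$, and let their Wronskian be nonzero at $x_0=Q^2/s$. At LO, a linear relation reads
\begin{equation}
f-(1-y)^2f'=Y_+\big[m_0+m_1x(1-\xi)\big],\qquad \xi=2y^2/Y_+,
\end{equation}
with $f$ and $f'$ in the span of $\phi_u$ and $\phi_d$. The square bracket must have a double zero at $x=1$. The derivative of $x(1-\xi)$ there is $1+\xi+2\xi y(1-y)/Y_+>0$, so $m_0=m_1=0$. Then $f$ has a double zero at $x_0$, which forces $f=0$ and $f'=0$. At NLO and fixed $\phi$, the Gram determinant of the functions~(\ref{e:six}) is a polynomial in $\alpha_s$ that is nonzero at $\alpha_s=0$. It can vanish only for finitely many values of $\alpha_s$.

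\medskip\noindent\textbf{Result 3.}
\emph{Suppose that the functions~(\ref{e:six}) are independent for $Q^2$ in an interval. Let the PDFs vary arbitrarily and separately at each $Q^2$. Then $\Omega$ resolves exactly 11 of the 17 directions, and it has no flat direction in the $7d$ fit. Combined with $Z$-pole measurements of the six couplings $g_h$ and $g_j$, it leaves only $n_1$ and $n_2$ flat.}

\medskip\noindent\emph{Proof.}
A direction is flat if and only if the rational matrix $X(t)$ vanishes, that is,
\begin{equation}
\frac{\delta B^+_{hq}}{B^+_{hq}}+\frac{\delta B^-_{hq}}{B^-_{hq}}=2\frac{\delta A_W}{A_W}\qquad\text{for all }h,q,t .
\label{e:flatOmega}
\end{equation}
The second term is a polynomial in $t$. The first can have a pole only at the zero of $B^+_{hq}$, which for $(h,q)=(R,u)$ lies at $t=-8\cw^2/5$. The right side has a pole at $t=-\cw^2$ unless $\mu=0$. Hence $\mu=0$, and each $\delta B^+_{hq}/B^+_{hq}$ is a polynomial. It vanishes at $t=0$ and grows at most linearly, so it equals $\kappa_{hq}t$.

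The direction $n_6$ solves Eq.~(\ref{e:flatOmega}), and we subtract a multiple of it to set $\hC^{(3)}_{\ell q}=0$. Then $\delta B^-_{hq}=(2\omega-\kappa_{hq}t)B^-_{hq}$, and so
\begin{equation}
\delta A_{hj}=\kappa_{hq}\,tA_{h\jb}\pm\omega\,g_hI_q\eta\qquad(j=q_L,q_R).
\end{equation}
The first condition in Eq.~(\ref{e:constraints}) says that $(\kappa_{Lq}-\kappa_{Rq})g_\jb/g_j$ is independent of $j$. Since $\rho_q^2\ne1$, this means $\kappa_{Lq}=\kappa_{Rq}\equiv\kappa_q$. The remaining conditions, $k_{hu_L}=k_{hd_L}$ for $h=L,R$, both reduce to $2\kappa_u+\kappa_d=0$. The solutions thus have three parameters: $\omega$, $\kappa_u$, and the coefficient $\zeta$ of $n_6$. This leaves $14-3=11$ resolved directions.

Now impose $\delta g_h=\delta g_j=0$. The coefficient of $\eta$ in $\delta B^+_{hq}$ is $-(\zeta+\kappa_q)g_hg_V^q$, so $\kappa_u=\kappa_d=-\zeta$. With $2\kappa_u+\kappa_d=0$, all three vanish. The coefficient of $\eta$ in $\delta B^-_{hq}$ then gives $\omega=0$. Only $n_1,n_2,n_3$ remain, and $n_3$ is excluded by $\delta g_h=0$. In the $7d$ fit the $Z$ couplings are unshifted, and no nonzero combination of $n_1$ and $n_2$ is available.\eop

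\medskip
The factor $\eta^3$ in Eq.~(\ref{e:det}) makes $\Omega$ an observable for $Q\gtrsim M_Z$. Its precision will depend on the positron luminosity and on the treatment of QED radiation, whose impact on SMEFT studies in DIS is examined in Ref.~\cite{Mantry:2026}.

\section{Conclusions}
\label{s:conclusions}

We have determined the exact degeneracies of inclusive DIS cross sections in the 17-dimensional SMEFT parameter space. NC data resolve 12 combinations of coefficients. A single electron run with NC and CC data resolves 14, unless the beam is fully polarized or has $P=A_e$. No further DIS run can improve these numbers, and they are unchanged when the PDFs are free. With polarized positrons, the observable $\Omega$ resolves the whole four-fermion sector without PDFs or their evolution. Either the single run or $\Omega$, combined with $Z$-pole data, reaches the maximum of 15 directions available to four-fermion processes.

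These results hold at linear order in the Wilson coefficients and at electroweak tree level. They guarantee that the corresponding bounds are finite, but not that they are strong. Some directions may be only weakly constrained by one run, and additional runs remain valuable for that reason. Quantifying this requires a numerical fit of the 14 amplitude parameters together with the PDFs, which Result 2 shows to be free of exact degeneracies.

\begin{thebibliography}{99}

\bibitem{Brivio:2017vri}
I.~Brivio and M.~Trott, \emph{The Standard Model as an Effective Field Theory}, Phys. Rept. {\bf 793} (2019) 1 [1706.08945].

\bibitem{source}
C.~Bissolotti, R.~Boughezal and K.~Simsek, \emph{SMEFT analysis with LHeC, FCC-eh, and EIC DIS pseudodata}, 2307.09459.

\bibitem{Bissolotti:2023vdw}
C.~Bissolotti, R.~Boughezal and K.~Simsek, \emph{SMEFT probes in future precision DIS experiments}, 2306.05564.

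\bibitem{Boughezal:2020uwq}
R.~Boughezal, F.~Petriello and D.~Wiegand, \emph{Removing flat directions in standard model EFT fits: How polarized electron-ion collider data can complement the LHC}, Phys. Rev. D {\bf 101} (2020) 116002 [2004.00748].

\bibitem{Boughezal:2022pmb}
R.~Boughezal et al., \emph{Neutral-current electroweak physics and SMEFT studies at the EIC}, Phys. Rev. D {\bf 106} (2022) 016006 [2204.07557].

\bibitem{Carrazza:2019sec}
S.~Carrazza, C.~Degrande, S.~Iranipour, J.~Rojo and M.~Ubiali, \emph{Can New Physics hide inside the proton?}, Phys. Rev. Lett. {\bf 123} (2019) 132001 [1905.05215].

\bibitem{ZEUS:2019cou}
ZEUS collaboration, \emph{Limits on contact interactions and leptoquarks at HERA}, 1902.03048.

\bibitem{Britzger:2020kgg}
D.~Britzger, M.~Klein and H.~Spiesberger, \emph{Electroweak physics in inclusive deep inelastic scattering at the LHeC}, Eur. Phys. J. C {\bf 80} (2020) 831 [2007.11799].

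\bibitem{Hammou:2023heg}
E.~Hammou et al., \emph{Hide and seek: how PDFs can conceal new physics}, 2307.10370.

\bibitem{Marzocca:2026}
D.~Marzocca and M.~Morales-Alvarado, \emph{PDF effects in high-mass Drell-Yan SMEFT analyses across flavour space}, 2607.07791.

\bibitem{Cole:2026}
E.~Cole, T.~Tong and M.~Ubiali, \emph{Unveiling the low- and high-energy frontier: a simultaneous SMEFT-PDF fit with parity violation}, 2611.28216.

\bibitem{DasBakshi:2026}
S.~Das Bakshi, T.~J.~Hobbs and B.~Kriesten, \emph{Nuclear deep-inelastic scattering as a BSM probe via SMEFT}, 2611.31401.

\bibitem{Grzadkowski:2010es}
B.~Grzadkowski, M.~Iskrzynski, M.~Misiak and J.~Rosiek, \emph{Dimension-Six Terms in the Standard Model Lagrangian}, JHEP {\bf 10} (2010) 085 [1008.4884].

\bibitem{Furmanski:1981cw}
W.~Furmanski and R.~Petronzio, \emph{Lepton-hadron processes beyond leading order in quantum chromodynamics}, Z. Phys. C {\bf 11} (1982) 293.

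\bibitem{Vogt:2004ns}
A.~Vogt, \emph{Efficient evolution of unpolarized and polarized parton distributions with QCD-PEGASUS}, Comput. Phys. Commun. {\bf 170} (2005) 65 [hep-ph/0408244].

\bibitem{Han:2004az}
Z.~Han and W.~Skiba, \emph{Effective theory analysis of precision electroweak data}, Phys. Rev. D {\bf 71} (2005) 075009 [hep-ph/0412166].

\bibitem{Grojean:2006nn}
C.~Grojean, W.~Skiba and J.~Terning, \emph{Disguising the oblique parameters}, Phys. Rev. D {\bf 73} (2006) 075008 [hep-ph/0602154].

\bibitem{Brivio:2017bnu}
I.~Brivio and M.~Trott, \emph{Scheming in the SMEFT... and a reparameterization invariance!}, JHEP {\bf 07} (2017) 148 [1701.06424].

\bibitem{ZEUS:2016mxn}
ZEUS collaboration, \emph{Limits on the effective quark radius from inclusive $ep$ scattering at HERA}, Phys. Lett. B {\bf 757} (2016) 468 [1604.01280].

\bibitem{Paschos:1972kj}
E.~A.~Paschos and L.~Wolfenstein, \emph{Tests for neutral currents in neutrino reactions}, Phys. Rev. D {\bf 7} (1973) 91.

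\bibitem{Ingelman:1987}
G.~Ingelman and R.~R\"uckl, \emph{Determination of quark distributions in $ep$ collisions}, DESY 87-140 (1987).

\bibitem{Mantry:2026}
S.~Mantry, J.-W.~Qiu and J.-Y.~Zhang, \emph{Impact of QED Radiation on SMEFT Constraints in Deep Inelastic Scattering}, 2607.07811.

\end{thebibliography}
\end{document}
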